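\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Local moves and a Dyson singularity]{Local moves, non-intersecting polymers and the Dyson singularity of a two-dimensional random hopping operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the band-centre singularity of the integrated density of states $\cN(E)$ for the honeycomb operator of Kotowski and Vir\'ag, whose random hopping amplitudes are gamma variables of shape $\theta$. At the critical value $\theta_c$ we prove that $\cN(E)\asymp|\log E|^{-5}$, a planar counterpart of Dyson's law $|\log E|^{-2}$. For $\theta>\theta_c$ we prove that $\cN(E)=E^{s_*+o(1)}$, where $s_*>0$ solves $\Gamma(\frac{\theta-s}2)=\Gamma(\frac{\theta+s}2)$. In both regimes we also find the constant in the growth of the maximal free energy of the log-gamma polymer. The proofs use the Burke property, written as a local move of the geometric RSK correspondence.
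\end{abstract}

\maketitle

\section{Introduction}

A quantum particle hopping with random amplitudes on a bipartite lattice has a spectrum symmetric about zero, and states tend to accumulate at this point. In one dimension the phenomenon was discovered by Dyson \cite{D53}: the fraction $\cN(E)$ of states with energy in $(-E,E)$ is of order $|\log E|^{-2}$. Kotowski and Vir\'ag \cite{KV17} proved this for general weights. In two dimensions, Gade \cite{G93} predicted that in the conducting phase $\cN(E)$ vanishes more slowly than any power. Motrunich, Damle and Huse \cite{MDH02} revised the form of this singularity, and argued that in the insulating phases rare strings of bonds produce power laws (Griffiths singularities). We know of no planar model with independent amplitudes for which either the Griffiths exponent or the singularity at the boundary of the insulating phase has been rigorously determined. The purpose of this article is to determine both for one such model.

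\vskip 2mm
Let $(w_v)_{v\in\Z^2}$ be independent, with $1/w_v$ a gamma variable of shape $\theta>0$, and set
\begin{equation}\label{A}
(Af)(v):=w_v^{-1}f(v)-f(v-e_1)-f(v-e_2),\qquad H:=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\end{equation}
Up to a change of signs, $H$ is the adjacency operator of the honeycomb lattice with gamma weights on one of the three classes of edges. It was introduced in \cite{KV19}. Its eigenvalues on a finite set $\Lambda$ are $\pm\sigma_k(A_\Lambda)$, where $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values and $A_\Lambda$ is the restriction of $A$. The integrated density of states is
\begin{equation}\label{ids}
\cN(E):=\lim_{\Lambda\uparrow\Z^2}|\Lambda|^{-1}\,\E\,\#\{k\colon\sigma_k(A_\Lambda)<E\}.
\end{equation}
The limit exists along dilates of any parallelogram and is independent of its shape, because cutting $\Lambda$ into smaller boxes is a perturbation whose rank is of the order of their total perimeter.

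The entries of $A_\Lambda^{-1}$ are partition functions of the log-gamma polymer of Sepp\"al\"ainen \cite{S12}. This was used in \cite{KV19} to obtain Tracy--Widom fluctuations for the smallest positive eigenvalue $E_N$ of $H$ on $[1,N]^2$ when $\theta$ is small. Barraquand, Corwin and Dimitrov \cite{BCD22} then found a phase transition at
\[
\theta_c=2.923\ldots,\qquad\text{defined by }\ \psi(\theta_c/2)=0,\qquad\psi:=\Gamma'/\Gamma.
\]
They showed that the maximal free energy $\mathsf F_N$ in the square, which governs $-\log E_N$, has order $N$, $N^{1/3}(\log N)^{2/3}$ or $\log N$ according as $\theta$ is below, at or above $\theta_c$. These works treat finitely many eigenvalues and do not determine $\cN$. They also leave open the constants in the last two regimes.

\vskip 2mm
Our main result, Theorem \ref{thm:dyson}, is that for $\theta=\theta_c$ and all small $E$,
\begin{equation}\label{main}
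\frac{c}{|\log E|^{5}}\le\cN(E)\le\frac{C}{|\log E|^{5}}.
\end{equation}
The exponent has a simple origin. A state of energy $e^{-t}$ is carried by a polymer of free energy $t$. At criticality such a polymer has length $t^3$ and wanders over a width $t^2$, so it occupies an area $t^5$. The main work is to show that this area carries only a bounded number of states on average.

For $\theta>\theta_c$ we prove in Theorem \ref{thm:griffiths} that
\[
\cN(E)=E^{s_*+o(1)},\qquad\text{where }\ \Gamma\Big(\frac{\theta-s_*}2\Big)=\Gamma\Big(\frac{\theta+s_*}2\Big),\quad 0<s_*<\theta.
\]
In particular $\cN(E)/E$ diverges for $\theta_c\le\theta<3$ and tends to zero for $\theta>3$. Theorem \ref{thm:max} supplies the two missing constants for $\mathsf F_N$ and $E_N$.

\vskip 2mm
The proof of \eqref{main} has two ingredients.
\begin{itemize}
\item[1.] We run one sweep of the volume-preserving local moves of \cite{OSZ14} between two staircases. This parallels the observation of Nguyen and Zygouras \cite{NZ17} that these moves can be run on polygonal arrays, and then give the \emph{joint} law of the partition functions along the boundary of the polygon. The sweep yields fractional moments of partition functions between whole intervals, and shows that on the KPZ scale these moments are strictly less than one.
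\item[2.] Products of singular values are bounded by partition functions of non-intersecting paths. A concavity argument converts the strict inequality above into a geometric tail for the number of large singular values of a transfer matrix. A dyadic elimination then passes from transfer matrices to $A^{-1}$ without logarithmic loss.
\end{itemize}

Several of the tools have a history. The invariance of product measures under a single move is the Burke property of \cite{S12}. The one-point case of Proposition \ref{prop:polygon} is the identity of Rains \cite{R00} and Emrah--Janjigian--Sepp\"al\"ainen \cite{EJS20}, extended to polymers in \cite{LS23}. The moment growth rates behind $s_*$ go back to \cite{GS13}, and the link between small eigenvalues and non-intersecting paths to \cite{KV19}. In last passage percolation, disjoint good paths have been counted by combining a negative mean with the BK inequality \cite{BHS22,BGHH22}. Our substitute for that inequality is a concave-order comparison in the spirit of \cite{BK93,J20}; see \cite{GHZ25} for other inequalities of BK type for polymers. The dyadic elimination is the cyclic reduction of numerical linear algebra. We do not treat the phase $\theta<\theta_c$, where Gade's prediction should apply, and we do not prove that $|\log E|^5\cN(E)$ converges.

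\vskip 2mm
The article is organised as follows. Section \ref{sec:moves} contains the local moves and the moment estimates. In Section \ref{sec:sing} we count the singular values of transfer matrices. Section \ref{sec:crit} proves \eqref{main}, and Section \ref{sec:grif} treats the Griffiths phase and the smallest eigenvalue. Positive constants $c,C$ may change from line to line.

\section{Local moves on polygonal arrays}\label{sec:moves}

\subsection{Reminder of the log-gamma polymer}
We write $IG(\alpha)$ for the law with density $\Gamma(\alpha)^{-1}x^{-\alpha-1}e^{-1/x}$, so that $w_v\sim IG(\theta)$. Its moment of order $s<\alpha$ is $\Gamma(\alpha-s)/\Gamma(\alpha)$. Define
\[
Z(x,y):=\sum_{\pi\colon x\to y}\ \prod_{v\in\pi}w_v,\qquad T(x,y):=Z(x,y)/w_x,
\]
where the sum runs over paths with steps $e_1,e_2$. The \emph{level} of a site $v$ is $v_1+v_2$, written $|v|$ when $v\in\Z_{\ge0}^2$. We label the sites of a level by their first coordinate. The transfer matrix from level $0$ to level $\ell$ is
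\[
T_\ell(j,i):=T\big((i,-i),(j,\ell-j)\big),
\]
and it vanishes unless $0\le j-i\le\ell$. For intervals $I,J\subset\Z$ we set
\[
Z_{I,J}:=\sum_{i\in I,\,j\in J}T_\ell(j,i),\qquad d:=\min J-\min I-\ell/2.
\]
For $|\lambda|<\theta/2$ and $0\le s<\theta$ let
\[
f_v(\lambda):=-v_1\psi\big(\tfrac\theta2+\lambda\big)-v_2\psi\big(\tfrac\theta2-\lambda\big),\qquad
\beta(s):=\log\frac{\Gamma(\frac{\theta-s}2)}{\Gamma(\frac{\theta+s}2)},\qquad
\varsigma:=\big(-\psi''(\tfrac\theta2)\big)^{1/3}.
\]
The function $\beta$ is strictly convex, tends to infinity at $\theta$, and satisfies
\begin{equation}\label{beta}
\beta(s)=-s\psi(\theta/2)+\varsigma^3s^3/24+O(s^5),\qquad s\to0.
\end{equation}
For $\theta>\theta_c$ it therefore has a unique positive zero $s_*$, and it is negative on $(0,s_*)$.

We will use one asymptotic result from the literature. It derives from the geometric RSK formula of \cite{COSZ14}, through \cite{BCR13,KQ18}.

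\begin{theorem}[\cite{BCD21}]\label{thm:TW}
If $v_1,v_2\to\infty$ and $v_1/v_2\to1$, then $(\log Z(0,v)-\min_\lambda f_v(\lambda))/(\varsigma v_1^{1/3})$ converges in law to the Tracy--Widom distribution $F_{GUE}$.
\end{theorem}

The same then holds for $T(0,v)$. Suppose that $\theta=\theta_c$ and $|v|=\ell$. We have $f_v(0)=0$, $f_v'(0)=O(|v_1-v_2|)$ and $f_v''\ge c\ell$, so that $\min f_v\ge-C(v_1-v_2)^2/\ell$. Since $F_{GUE}$ has unbounded support, there is $c_0>0$ such that for all large $\ell$
\begin{equation}\label{pos}
\PP\big(Z(0,v)\ge e^{\ell^{1/3}}\big)\ge c_0,\qquad\PP\big(T(0,v)\ge1\big)\ge c_0\qquad\text{whenever }|v_1-\ell/2|\le3\ell^{2/3}.
\end{equation}

\subsection{The joint law along a staircase}
A \emph{staircase} is a finite path $\gamma$ with steps $e_1$ and $-e_2$. Given a positive function $h$ on $\gamma$, attach to each horizontal edge the ratio $U=h(\text{right end})/h(\text{left end})$, and to each vertical edge the ratio $V=h(\text{upper end})/h(\text{lower end})$. Fix
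\[
-\theta/2<\lambda_-<\lambda_+<\theta/2,\qquad s:=\lambda_+-\lambda_-.
\]
For $x\in\gamma$ let $\PP_{\gamma,x}$ be the law of the function with $h(x)=1$ whose ratios are independent, with
\begin{equation}\label{UV}
U\sim IG(\tfrac\theta2+\lambda),\qquad V\sim IG(\tfrac\theta2-\lambda),
\end{equation}
where $\lambda=\lambda_-$ on the edges before $x$ and $\lambda=\lambda_+$ on those after $x$.

\begin{proposition}\label{prop:polygon}
Let $\gamma'$ be a staircase with the same endpoints as $\gamma$, lying weakly above it. Let $h\sim\PP_{\gamma,x}$ be independent of the weights, and extend it to the polygon between $\gamma$ and $\gamma'$ by $h(v)=w_v(h(v-e_1)+h(v-e_2))$. Then for every $y\in\gamma'$ and every measurable $F\ge0$,
\[
\E\big[h(y)^s\,F\big(h|_{\gamma'}/h(y)\big)\big]=R\cdot\E_{\gamma',y}[F],\qquad R:=\exp\int_{\lambda_-}^{\lambda_+}f_{y-x}(\lambda)\,d\lambda.
\]
\end{proposition}

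\begin{proof}
We pass from $\gamma$ to $\gamma'$ by adding one cell at a time. When the site $v$ is added, we apply the local move of \cite{OSZ14,NZ17},
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}bc/(ab+ac)&b\\c&d(b+c)\end{pmatrix},
\]
to $a=h(v-e_1-e_2)$, $b=h(v-e_1)$, $c=h(v-e_2)$ and $d=w_v$. In terms of ratios it reads
\[
(U,V,w)\longmapsto(U',V',w')=\Big(w\big(1+\tfrac UV\big),\ w\big(1+\tfrac VU\big),\ \tfrac{UV}{U+V}\Big).
\]
The triple $(U/V,w',w)$ is a system of coordinates whose Jacobian in logarithmic variables is $\pm1$, and the move just exchanges $w$ and $w'$. It is thus a bijection preserving logarithmic volume. Moreover,
\[
\frac1U+\frac1V+\frac1w=\frac1{U'}+\frac1{V'}+\frac1{w'},\qquad UVw^2=U'V'w'^2.
\]
Let $\mu_\gamma$ be the law under which all ratios on $\gamma$ are independent $IG(\theta/2)$ variables. The two identities show that the move preserves $IG(\theta/2)^{\otimes2}\otimes IG(\theta)$. By induction over the cells, the sweep sends $\mu_\gamma$ to $\mu_{\gamma'}$.

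Let $p$ and $q$ be the first and last vertices of the two staircases. The density of $\PP_{\gamma,x}$ with respect to $\mu_\gamma$ is
\[
C_{\gamma,x}^{-1}\Big(\frac{h(x)}{h(p)}\Big)^{-\lambda_-}\Big(\frac{h(q)}{h(x)}\Big)^{-\lambda_+},
\]
where $C_{\gamma,x}$ is the product over all edges of $\Gamma(\frac\theta2\pm\lambda)/\Gamma(\frac\theta2)$, with the signs of \eqref{UV}. Multiplying by $(h(y)/h(x))^s$ replaces $h(x)$ by $h(y)$ in this expression. The result depends only on the ratios along $\gamma'$, and equals $C_{\gamma',y}/C_{\gamma,x}$ times the density of $\PP_{\gamma',y}$ with respect to $\mu_{\gamma'}$. Counting edges on each side of $x$ and $y$, with $y-x=(m,n)$, gives
\[
\frac{C_{\gamma',y}}{C_{\gamma,x}}=\bigg(\frac{\Gamma(\frac\theta2+\lambda_-)}{\Gamma(\frac\theta2+\lambda_+)}\bigg)^m\bigg(\frac{\Gamma(\frac\theta2-\lambda_+)}{\Gamma(\frac\theta2-\lambda_-)}\bigg)^n=R.\qedhere
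\]
\end{proof}

For $x\in\Z$, let $g_x$ be the two-sided multiplicative random walk with $g_x(x)=1$ and independent steps $g_x(i+1)/g_x(i)=U/V$. Here $U,V$ are independent with laws \eqref{UV}, and $\lambda=\lambda_+$ for $i\ge x$, $\lambda=\lambda_-$ for $i<x$. We take $g_x$ independent of the weights.

\begin{corollary}\label{cor:walk}
Let $h=T_\ell\, g_x$ and $y\in\Z$. If $F\ge0$ depends on finitely many coordinates, then
\[
\E\big[h(y)^sF(h/h(y))\big]=R\cdot\E F(g_y),\qquad R=\exp\int_{\lambda_-}^{\lambda_+}f_{(y-x,\,\ell-y+x)}(\lambda)\,d\lambda.
\]
When $\lambda_\pm=\pm s/2$ we have $R=e^{\ell\beta(s)}$.
\end{corollary}

\begin{proof}
Take for $\gamma$ a long zigzag between levels $0$ and $-1$, with endpoints on level $0$. Let $\gamma'$ make $\ell$ steps to the right, zigzag between levels $\ell$ and $\ell-1$, and finish with $\ell$ steps down. Now apply Proposition \ref{prop:polygon}.
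\end{proof}

Since $h(y)\ge T_\ell(y,x)$, we obtain for every $\theta$
\begin{equation}\label{p2p}
\E\,T(0,v)^s\le e^{|v|\beta(s)},\qquad 0<s<\theta.
\end{equation}

\subsection{Partition functions between intervals}
In this subsection $\theta=\theta_c$, and $I,J$ are intervals of $W$ sites each, with $1\le W\le\ell^{2/3}$.

\begin{lemma}\label{lem:window}
There are $s_1,c,C>0$ such that for $0<s\le\min(s_1,W^{-1/2})$,
\begin{align}
\E Z_{I,J}^s&\le\exp\big(\ell\beta(s)+Cs\sqrt W\big),\label{winA}\\
\E Z_{I,J}^s&\le\exp\big(s\,[-c\,d^2/\ell+C\ell s^2+C\sqrt W\,]\big).\label{winB}
\end{align}
\end{lemma}

\begin{proof}
Let $x=\min I$, $y=\min J$ and $h=T_\ell g_x$, and suppose that $\bar\lambda:=\max|\lambda_\pm|\le\theta/4$. Then
\begin{equation}\label{X}
\max_Jh\ \ge\ X:=W^{-1}Z_{I,J}\min_Ig_x.
\end{equation}
The steps of $\log g_x$ have mean $O(\bar\lambda)$ and uniformly bounded exponential moments near the origin. If $S$ is the maximum modulus of the centred walk over $W$ steps, Doob's inequality gives $\|S\|_2\le C\sqrt W$ and $\|e^{sS}\|_2\le C$. Hence $\E e^{sS}\le1+s\,\E[Se^{sS}]\le1+Cs\sqrt W$. Using independence and Jensen's inequality for the first bound below, and Corollary \ref{cor:walk} for the second, we get
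\begin{equation}\label{two}
\E X^s\ge e^{-Cs(\sqrt W+\bar\lambda W)}\,\E Z_{I,J}^s,\qquad\E\max_Jh^s\le R\,e^{Cs(\sqrt W+\bar\lambda W)}.
\end{equation}
The choice $\lambda_\pm=\pm s/2$ gives \eqref{winA}, since $sW\le\sqrt W$.

For \eqref{winB} we may assume that $|d|\le2\ell$, as otherwise $Z_{I,J}=0$. Because $\psi(\theta/2)=0$, the integrand defining $R$ is $-2\psi'(\theta/2)\,d\lambda+O(\ell\lambda^2)$. Take $\lambda_-=\kappa d/\ell$ with a small constant $\kappa>0$. Then $\log R\le s[-c\,d^2/\ell+C\ell s^2]$. Finally $\bar\lambda W\le\kappa|d|W/\ell+\sqrt W$, and the first of these terms is at most an arbitrarily small multiple of $d^2/\ell$ plus $CW^2/\ell\le C\sqrt W$.
\end{proof}

The next statement is the key estimate. Its proof uses the fact that the walk $g_x$ has a positive chance of offering the polymer a better starting point than $I$.

\begin{proposition}\label{prop:strict}
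There are $s_0,\delta,\epsilon\in(0,1)$ such that for all large $\ell$, with $s=s_0\ell^{-1/3}$ and $W=\lfloor\delta\ell^{2/3}\rfloor$, we have $\E Z_{I,J}^s\le1-\epsilon$ for all positions of $I$ and $J$.
\end{proposition}

\begin{proof}
If $|d|\ge\ell^{2/3}$, the exponent in \eqref{winB} is at most $s_0(-c+Cs_0^2+C\sqrt\delta)$, which is below $-cs_0/2$ for small $s_0,\delta$.

Suppose that $|d|\le\ell^{2/3}$. Keep the notation of the previous proof, with $\lambda_\pm=\pm s/2$, and put $x'=x-\lceil\ell^{2/3}\rceil$. By \eqref{winB} with exponent $\ell^{-1/3}$, there is a constant $K$, independent of $s_0$ and $\delta$, such that $\PP(Z_{I,J}>e^{K\ell^{1/3}})\le c_0/2$. Consider the event
\[
\mathcal E:=\big\{T_\ell(y,x')\ge1,\ \ Z_{I,J}\le e^{K\ell^{1/3}}\big\}\cap\big\{g_x(x')\ge e^{(K+1)\ell^{1/3}}\big\}.
\]
The first set has probability at least $c_0/2$ by \eqref{pos}. The second is independent of it. The variable $\log g_x(x')$ is a sum of about $\ell^{2/3}$ steps, of mean $O(\ell^{-1/3})$ and of variance bounded below. The central limit theorem therefore gives $\PP(\mathcal E)\ge c_1$, with $c_1>0$ independent of $s_0,\delta$.

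On $\mathcal E$ we have $h(y)\ge T_\ell(y,x')g_x(x')\ge e^{(K+1)\ell^{1/3}}$, while $X\le Z_{I,J}\le e^{K\ell^{1/3}}$. Together with \eqref{X}, this gives
\[
\max_Jh^s\ge X^s+s_0\mathbf 1_{\mathcal E}.
\]
Take expectations and use \eqref{two} and \eqref{beta}:
\[
\E Z_{I,J}^s\le e^{Cs_0\sqrt\delta}\Big(e^{C(s_0^3+s_0\sqrt\delta)}-c_1s_0\Big).
\]
This is at most $1-c_1s_0/2$ when $s_0$ and $\delta$ are small.
\end{proof}

\section{Singular values and non-intersecting paths}\label{sec:sing}

\subsection{Auxiliary results}
For a matrix $B$ let $\nu(t;B):=\#\{k\colon\sigma_k(B)>e^t\}$. This is the least rank of a matrix $F$ with $\|B-F\|\le e^t$. Consequently $\nu$ is additive over direct sums, does not increase on passing to a submatrix, and satisfies
\begin{equation}\label{fan}
\nu(t+u;BB')\le\nu(t;B)+\nu(u;B'),\qquad
\nu\Big(t;\sum_rB_r\Big)\le\sum_r\nu(t_r;B_r)\quad\text{if }\sum_re^{t_r}\le e^t.
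\end{equation}
A minor of order $k$ is at most $\sigma_1\cdots\sigma_k$ in modulus. Hence every $k\times k$ submatrix $B'$ of $B$ satisfies
\begin{equation}\label{minor}
\int_t^\infty\nu(u;B)\,du=\sum_r(\log\sigma_r(B)-t)^+\ge\log|\det B'|-kt.
\end{equation}

If a finite set $\Lambda$ contains every path joining two of its points, then \eqref{A} and the recursion for $Z$ give $A_\Lambda^{-1}(y,x)=Z(x,y)$. This applies to squares and to the parallelogram
\[
\Lambda_M:=\{v\colon1\le v_1\le M,\ 1\le v_1+v_2\le M\}.
\]
Writing $G_M:=A_{\Lambda_M}^{-1}$, we have
\begin{equation}\label{idsM}
\cN(e^{-t})=\lim_{M\to\infty}M^{-2}\,\E\,\nu(t;G_M).
\end{equation}

\subsection{Disjoint paths}
\begin{lemma}\label{lem:BK}
Let $B$ be the submatrix of $T_\ell$ with columns in $I$ and rows in $J$. For $0<s\le1$, $k\ge1$ and $t\in\mathbb R$,
\[
\PP\big(\nu(t;B)\ge k\big)\le\big(e^{-st}\,\E Z_{I,J}^s\big)^k.
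\]
\end{lemma}

\begin{proof}
Write $w(\pi)$ for the product of the weights along a path, its first site excluded. Given $k$ environments, let
\[
P(w^{(1)},\dots,w^{(k)}):=\sum_{(\pi_1,\dots,\pi_k)}w^{(1)}(\pi_1)\cdots w^{(k)}(\pi_k),
\]
summed over $k$-tuples of vertex-disjoint paths from $I$ to $J$. The norm of $\wedge^kB$ is at most the sum of the moduli of its entries. The Lindstr\"om--Gessel--Viennot lemma thus gives $\sigma_1(B)\cdots\sigma_k(B)\le P(w,\dots,w)$.

We now replace, one site at a time, the common weight $w_v$ by independent copies $w_v^{(1)},\dots,w_v^{(k)}$. By disjointness, $P$ has the form $a+\sum_rb_rw_v^{(r)}$, where $a,b_r\ge0$ do not involve the site $v$. With $b=\sum_rb_r$, concavity gives, conditionally on the other sites,
\[
\E\Big(a+\sum_rb_rw_v^{(r)}\Big)^s\ge\sum_r\frac{b_r}b\,\E\big(a+bw_v^{(r)}\big)^s=\E(a+bw_v)^s.
\]
So no replacement decreases $\E P^s$. Once all the environments are independent we drop the disjointness constraint, and obtain $\E P(w,\dots,w)^s\le(\E Z_{I,J}^s)^k$. If $\nu(t;B)\ge k$ then $P(w,\dots,w)>e^{kt}$, and Markov's inequality completes the proof.
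\end{proof}

\begin{proposition}\label{prop:slab}
Let $\theta=\theta_c$, and let $T_{\ell,M}$ be the restriction of $T_\ell$ to indices in $[1,M]$. For $1\le\ell\le M$ and $t\ge-1$,
\[
\E\,\nu(t;T_{\ell,M})\le CM\ell^{-2/3}\exp(-ct\ell^{-1/3}).
\]
\end{proposition}

\begin{proof}
Let $\ell$ be large and take $s,W,\epsilon$ from Proposition \ref{prop:strict}. Partition $\Z$ into consecutive intervals $I_a$ of $W$ sites, and let $B_{a,b}$ be the block of $T_\ell$ with columns $I_a$ and rows $I_{a+b}$. At most $\ell+2$ values of $b$ give nonzero blocks, and for fixed $b$ the blocks form a direct sum. By \eqref{fan},
\[
\nu(t;T_{\ell,M})\le\sum_b\sum_a\nu\big(t-\log(\ell+2);B_{a,b}\big),
\]
where $a$ takes at most $CM/W$ values. Set $q_b:=e^{-st}(\ell+2)^s\,\E Z_{I_0,I_b}^s$. Since $e^s(\ell+2)^s\to1$, Proposition \ref{prop:strict} gives $q_b\le1-\epsilon/2$. By Lemma \ref{lem:BK}, each term above has mean at most $\sum_{k\ge1}q_b^k\le2q_b/\epsilon$. Applying \eqref{winB} with $d=bW-\ell/2$ shows that $\sum_bq_b\le Ce^{-st}$, which proves the claim for large $\ell$.

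For bounded $\ell$, write $T_{\ell,M}$ as the sum of its $\ell+1$ diagonals. The nonzero singular values of a diagonal are its entries, so \eqref{fan} and \eqref{p2p} with $s=1$ give the bound $CMe^{-t}$.
\end{proof}

\section{The critical point}\label{sec:crit}

\begin{theorem}\label{thm:dyson}
Let $\theta=\theta_c$. There are $c,C,t_0>0$ such that $ct^{-5}\le\cN(e^{-t})\le Ct^{-5}$ for all $t\ge t_0$.
\end{theorem}

\subsection{Road map}
For the upper bound we eliminate levels dyadically until the distance between the surviving levels reaches $t^3$. The eliminated scales rarely produce a factor as large as $e^{ct}$. At the final scale, Proposition \ref{prop:slab} shows that the transfer operator is a strict contraction up to a perturbation of rank $O(M^2t^{-5})$. For the lower bound we exhibit a large minor of $G_M$, and use the upper bound to exclude that it comes from a few very large singular values.

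\subsection{The upper bound}
We prove that for all $M\ge1$ and $t\ge t_0$,
\begin{equation}\label{upper}
\E\,\nu(t;G_M)\le CM^2t^{-5}.
\end{equation}
Let $\mathcal H_k$ be the space of functions on the sites of $\Lambda_M$ whose level is divisible by $2^k$. Let $\cT_k$ be the operator on $\mathcal H_k$ that maps each such level to the next by the transfer matrix, and set $\cG_k:=(1-\cT_k)^{-1}$. Then $G_M=\cG_0D$, with $D=\operatorname{diag}(w)$. Up to a permutation of rows, $\cT_k$ is a direct sum of at most $M/2^k$ matrices distributed as $T_{2^k,M}$, together with a zero block. Proposition \ref{prop:slab} gives
\begin{equation}\label{Tk}
\E\,\nu(u;\cT_k)\le CM^2\,2^{-5k/3}\exp(-cu2^{-k/3}),\qquad u\ge-1.
\end{equation}
This also holds when $2^k>M$, since $\cT_k$ then vanishes.

In the decomposition $\mathcal H_k=\mathcal H_{k+1}\oplus\mathcal H_{k+1}^\perp$ we have $\cT_k=\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ with $XY=\cT_{k+1}$. Therefore
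\[
\cG_k=\begin{pmatrix}1&0\\Y&1\end{pmatrix}\begin{pmatrix}\cG_{k+1}&0\\0&1\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}.
\]
Since $\nu(u;X)+\nu(u;Y)=\nu(u;\cT_k)$, and $1+e^u\le e^{u+1}$ for $u\ge0$, the inequalities \eqref{fan} yield
\begin{equation}\label{step}
\nu(r+2u+2;\cG_k)\le\nu(r;\cG_{k+1})+\nu(u;\cT_k),\qquad r,u\ge0.
\end{equation}
Next, $\cT_K$ differs from an operator $\cT'$ of norm at most $e^{-1}$ by one of rank $\nu(-1;\cT_K)$. By the resolvent identity, $\cG_K-(1-\cT')^{-1}$ has at most this rank. As $\|(1-\cT')^{-1}\|\le e$, we obtain
\begin{equation}\label{top}
\nu(1;\cG_K)\le\nu(-1;\cT_K).
\end{equation}

Choose $K=\lceil3\log_2t\rceil$ and $u_k=\frac t{100}2^{-(K-k)/6}$ for $0\le k<K$. For large $t$,
\[
1+\sum_{k<K}(2u_k+2)\le t/2,\qquad u_k2^{-k/3}\ge\tfrac1{200}2^{(K-k)/6}.
\]
Iterating \eqref{step}, and using \eqref{top} and \eqref{Tk}, we arrive at
\[
\E\,\nu(t/2;\cG_0)\le CM^22^{-5K/3}\Big(1+\sum_{j\ge1}2^{5j/3}e^{-c2^{j/6}}\Big)\le CM^2t^{-5}.
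\]
Finally $\E\,\nu(t/2;D)=M^2\,\PP(w_0>e^{t/2})\le CM^2e^{-\theta t/2}$. Now \eqref{upper} follows from \eqref{fan}, and the upper bound in Theorem \ref{thm:dyson} from \eqref{idsM}.

\subsection{The lower bound}
Choose an even $\ell$ with $2t+1\le\ell^{1/3}\le3t$, and let $L$ be a large constant. For $1\le r\le M/2\ell$, place sources $x_a$ on level $(2r-1)\ell$, at the multiples of $\lceil L\ell^{2/3}\rceil$, and sinks $y_a=x_a+(\ell/2,\ell/2)$. We keep the pairs lying in $\Lambda_M$ and call the pairs with a given $r$ a slab. A pair is \emph{good} if
\[
Z(x_a,y_a)\ge e^{\ell^{1/3}}\qquad\text{and}\qquad\sum_{b\ne a}\big(Z(x_a,y_b)+Z(x_b,y_a)\big)\le1,
\]
where $b$ runs over the same slab. Apply \eqref{winB} with $W=1$ and $s=\ell^{-1/3}$. By subadditivity of $z\mapsto z^s$, the second condition fails with probability at most $C\sum_{j\ge1}e^{-cL^2j^2}$. We fix $L$ so that this is below $c_0/2$. By \eqref{pos} each pair is good with probability at least $c_0/2$. For large $M$, the expected number of good pairs is thus at least $cM^2t^{-5}$.

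Let $B'$ be the submatrix of $G_M$ indexed by the good sinks and sources. It is block triangular, since no path leads from a source to a sink of an earlier slab. Each diagonal block is a diagonal matrix with entries at least $e^{\ell^{1/3}}$, plus a matrix whose row and column sums are at most one. The latter has norm at most one, so all singular values of the block are at least $e^{\ell^{1/3}}-1\ge e^{2t}$. By \eqref{minor},
\[
\int_t^\infty\E\,\nu(u;G_M)\,du\ge cM^2t^{-4}.
\]
On the other hand, monotonicity in $u$ and \eqref{upper} bound this integral by
\[
Kt\,\E\,\nu(t;G_M)+CM^2(Kt)^{-4}
\]
for any $K>1$. Taking $K$ to be a large constant gives $\E\,\nu(t;G_M)\ge c'M^2t^{-5}$. In view of \eqref{idsM}, Theorem \ref{thm:dyson} is proved. \qed

\section{The Griffiths phase and the smallest eigenvalue}\label{sec:grif}

\subsection{The Griffiths exponent}
\begin{lemma}\label{lem:grif}
Let $\theta>\theta_c$.
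\begin{itemize}
\item[1.] If $\Lambda$ is a square or $\Lambda_M$, and $0<s<s_*$, then $\E\,\nu(t;A_\Lambda^{-1})\le C_s|\Lambda|e^{-st}$ for all $t$.
\item[2.] For each $\epsilon>0$ there is $K$ such that for every large $t$, some $v$ with $1\le|v|\le Kt$ satisfies $\PP(Z(0,v)\ge e^t)\ge e^{-(s_*+\epsilon)t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_\Lambda^{-1}$ as the sum over $v\in\Z_{\ge0}^2$ of the weighted shifts with entries $Z(x,x+v)$. Let $a_v=c(1+|v|)^{-3}$, normalised to have sum one. By \eqref{fan} and \eqref{p2p},
\[
\E\,\nu(t;A_\Lambda^{-1})\le|\Lambda|\sum_v\PP\big(Z(0,v)>a_ve^t\big)\le|\Lambda|e^{-st}\,\E[w_0^s]\sum_va_v^{-s}e^{|v|\beta(s)}.
\]
The series converges because $\beta(s)<0$. This proves the first part.

For the second, fix $s\in(s_*,\theta)$ and take $\lambda_\pm=\pm s/2$. The formula for the moments of $IG$ shows that $\E g_x(i)^s=1$ for every $i$. Corollary \ref{cor:walk} then gives
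\[
e^{\ell\beta(s)}=\E h(y)^s\le(\ell+1)^{1+s}\max_{|v|=\ell}\E\,T(0,v)^s.
\]
As $\beta(s)>0$, we can fix $v$ such that $\xi:=\log T(0,v)$ has $1<\E e^{s\xi}<\infty$. By \eqref{p2p}, $\E e^{r\xi}<1$ for $0<r<s_*$. There is therefore $r\in[s_*,s)$ with $\E e^{r\xi}=1$, and $m:=\E[\xi e^{r\xi}]>0$ by convexity.

The variable $\log T(0,kv)$ dominates a sum of $k$ independent copies of $\xi$. Take $k=\lceil(1+\eta)t/m\rceil$ with $\eta>0$, and tilt each copy by $e^{r\xi}$. Under the tilted law the sum lies in $[t,(1+2\eta)t]$ with probability tending to one. Hence, for large $t$,
\[
\PP\big(Z(0,kv)\ge e^t\big)\ge\tfrac12\,\PP(w_0\ge1)\,e^{-s(1+2\eta)t}.
\]
It remains to choose $s$ close to $s_*$ and $\eta$ small.
\end{proof}

\begin{theorem}\label{thm:griffiths}
If $\theta>\theta_c$, then $\log\cN(E)/\log E\to s_*$ as $E\downarrow0$.
\end{theorem}

\begin{proof}
The first part of Lemma \ref{lem:grif} gives $\cN(E)\le C_sE^s$ for every $s<s_*$.

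For the converse, fix $0<\epsilon<s_*/2$ and let $v$ be given by the second part, applied at $t+1$. Place sources $x$ on the levels $(2r-1)|v|$, at mutual distance $|v|+1$ along each level, with sinks $x+v$. Retain the pairs with $Z(x,x+v)\ge e^{t+1}$. The corresponding submatrix of $G_M$ is block triangular, and its diagonal blocks are diagonal matrices. By \eqref{minor}, for large $M$,
\[
cM^2t^{-2}e^{-(s_*+\epsilon)t}\le\int_t^\infty\E\,\nu(u;G_M)\,du\le2t\,\E\,\nu(t;G_M)+CM^2e^{-3s_*t/2}.
\]
In the last step we split the integral at $3t$ and used the first part of the lemma with $s=s_*/2$. It follows that $\cN(e^{-t})\ge ct^{-3}e^{-(s_*+\epsilon)t}$ for large $t$.
\end{proof}

Since $\Gamma(1)=\Gamma(2)$ we have $s_*=1$ at $\theta=3$. Moreover $\beta(1)=-\log\frac{\theta-1}2$, so $s_*<1$ exactly when $\theta<3$. This is the threshold mentioned in the introduction.

\subsection{The maximal free energy}
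Let $\mathsf F_N$ be the maximum of $\log Z(x,y)$ over $x,y\in[1,N]^2$. Since $E_N^{-1}$ is the norm of the matrix $(Z(x,y))$ on this square,
\begin{equation}\label{FE}
\mathsf F_N\le-\log E_N\le\mathsf F_N+2\log N.
\end{equation}

\begin{theorem}\label{thm:max}
As $N\to\infty$, in probability,
\[
\frac{\mathsf F_N}{\log N}\to\frac2{s_*}\quad\text{if }\theta>\theta_c,\qquad\qquad
\frac{\mathsf F_N}{N^{1/3}(\log N)^{2/3}}\to\Big(\frac{-\psi''(\theta_c/2)}{16}\Big)^{1/3}\quad\text{if }\theta=\theta_c.
\]
The same limits hold for $-\log E_N$.
\end{theorem}

\begin{proof}
\emph{Step 1 (the case $\theta>\theta_c$).} Lemma \ref{lem:grif} gives $\PP(-\log E_N>t)\le C_sN^2e^{-st}$ for $s<s_*$, which is the upper bound for both quantities. For the lower bound, apply the second part of that lemma with $t=(2-\epsilon)\log N/(s_*+\epsilon)$. The square contains $cN^2/(\log N)^2$ disjoint translates of the rectangle with corners $0$ and $v$. Independently, each has free energy at least $t$ with probability at least $N^{-2+\epsilon}$. So $\mathsf F_N\ge t$ with probability tending to one.

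\emph{Step 2 (upper bound at $\theta_c$).} By \eqref{FE} it suffices to treat $\mathsf F_N$. Set $a_N=N^{1/3}(\log N)^{2/3}$ and $\ell_0=\lfloor\epsilon N\rfloor$. Apply \eqref{p2p} with $s=(\log N/\epsilon N)^{1/3}$ and take a union bound over endpoints. With probability tending to one, every $Z(x,y)$ and $T(x,y)$ in the square that spans at most $2\ell_0$ levels is at most $\exp(C\epsilon^{1/3}a_N)$, with $C$ independent of $\epsilon$. Cut each longer path at the first and last levels divisible by $\ell_0$. This gives
\[
\mathsf F_N\le C\epsilon^{1/3}a_N+2\log N+(\log T^*)^+,
\]
where $T^*$ is the largest entry of $O(\epsilon^{-2})$ matrices, each distributed as $T_{\ell,N}$ for some $\ell_0\le\ell\le2N$.

Now take $s=(2\log N/(\varsigma^3N))^{1/3}$ and cover the indices by intervals of $W=\lfloor s^{-2}\rfloor$ sites. There are $N^{1/3+o(1)}$ pairs of intervals with $|d|\le N^{2/3}\log N$. For each of these, \eqref{winA} and \eqref{beta} give $\E Z_{I,J}^s\le N^{1/6+o(1)}$. The other pairs contribute $o(1)$ in total, by \eqref{winB}. Thus $\E(T^*)^s\le N^{1/2+o(1)}$, and with probability tending to one
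\[
\log T^*\le(1+\epsilon)\frac{\log N}{2s}=(1+\epsilon)\,2^{-4/3}\varsigma\,a_N.
\]
Letting $\epsilon\downarrow0$ gives the upper bound.

\emph{Step 3 (lower bound at $\theta_c$).} Fix a small $\eta>0$. We use the standard asymptotics $\log(1-F_{GUE}(z))\sim-\frac43z^{3/2}$ to choose $z>0$ with
\[
1-F_{GUE}(z)>p:=e^{-(4/3+\eta)z^{3/2}}.
\]
Let $k$ be the largest integer with $p^k\ge N^{-1/3+2\eta}$. Set $n=\lfloor(1-\eta)N/k\rfloor$ and $\Delta=\lfloor N^{2/3+\eta}\rfloor$. Let $T^\circ$ be the part of $T(0,(n,n))$ coming from paths that stay in the tube $|v_1-v_2|\le\Delta$.

The remaining part is at most the sum of $T(0,v)T(v,(n,n))$ over sites $v$ outside the tube. By independence of the two factors and \eqref{winB} with $W=1$, its moment of order $N^{-1/3}$ is at most $CN^2\exp(-cN^{2\eta})$. It is therefore less than one with probability tending to one. Theorem \ref{thm:TW} now gives
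\[
\PP\big(\log T^\circ\ge z\varsigma n^{1/3}-1\big)\ge p
\]
for large $N$. Concatenating $k$ independent pieces, a tube of length $kn$ carries free energy at least $k(z\varsigma n^{1/3}-1)$, its first weight excluded, with probability at least $N^{-1/3+2\eta}$.

The square contains $N^{1/3-\eta+o(1)}$ disjoint such tubes, starting at the points $(1+3a\Delta,1)$. With probability tending to one, at least one of them succeeds, and all weights in the square exceed $1/N$. Consequently
\[
\mathsf F_N\ge(1-o(1))\,z\varsigma k^{2/3}(kn)^{1/3}=(1-o(1))\,\varsigma\,(1-\eta)^{1/3}\Big(\frac{1/3-2\eta}{4/3+\eta}\Big)^{2/3}a_N.
\]
As $\eta\downarrow0$ the constant tends to $2^{-4/3}\varsigma$, which completes the proof.
\end{proof}

\end{document}
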